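# Sharp unconditional well-posedness for reaction–diffusion equations with rough coefficients in critical Besov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu-\operatorname{div}(A\nabla u)=\phi(u)$, where $A$ is bounded, measurable and elliptic, and $\phi$ grows like $|u|^{1+\rho}$. For data in certain critical Besov spaces, Auscher and Bechtel proved existence and uniqueness of weak solutions that satisfy weighted bounds on $u$ and $\nabla u$. We enlarge the class of data and prove uniqueness among all weak solutions that are continuous in time with values in the data space. For $\phi(u)=\pm|u|^\rho u$ with $\rho>\max(1,2/n)$, and for every $A$, we determine exactly in which critical spaces $\dot B^{-s}_{p,q}$, with $s>0$ and $p<\infty$, the problem is unconditionally well-posed. Beyond the uniqueness threshold, every datum has infinitely many solutions, even for the dissipative sign.

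## 1. Introduction

### 1.1 Setting

Let $A:\mathbb R^n\to\mathbb R^{n\times n}$ be bounded, measurable and uniformly elliptic, and put $L=-\operatorname{div}A\nabla$. We consider real solutions of
$$\partial_tu+Lu=\phi(u),\qquad u(0)=u_0, \tag{1}$$
where $\phi(0)=0$ and $|\phi(u)-\phi(v)|\le C_\phi(|u|^\rho+|v|^\rho)|u-v|$. Throughout, $\rho>2/n$.

As in [AB], a *weak solution* is a distributional solution with $u,\nabla u\in L^2_{\rm loc}$ and $\phi(u)\in L^{2_*}_{\rm loc}$ in the open space-time domain. Here $2_*=2(n+2)/(n+4)>1$. Put
$$m=1+\rho,\qquad p_c=\frac{n\rho}2,\qquad p_-=\frac{(n+2)\rho}2,\qquad p_+=mp_c,\qquad s_a=\frac2\rho-\frac na .$$
Then $p_c>1$, $m<p_-<p_+$, $s_{p_c}=0$ and $s_{p_+}=2/m$. The critical Besov spaces are
$$B_{p,q}=\dot B^{-s_p}_{p,q}(\mathbb R^n)\subset\mathcal S',\qquad p_c<p<\infty,\quad 1\le q\le\infty .$$
For $q=\infty$ we always mean the closure of $\mathcal S$. We write $Y=L^1\cap L^\infty$, and $\langle f\rangle_E$ for the mean of $f$ over $E$.

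Let $\mathcal W_k$ be the family of boxes $(4^{k-1},4^k)\times I$, where $I$ is a dyadic cube of side $2^k$. For $W\in\mathcal W_k$ put
$$[u]_{W,\nu}=2^{2k/\rho}\langle|u|^\nu\rangle_W^{1/\nu}.$$
The norm of $Z^{r,\nu}(T)$ is the $\ell^r$ norm of $([u\mathbf 1_{t<T}]_{W,\nu})_W$. By a covering argument, this is the space $\mathrm Z^{r,\nu}_{n/2r-1/\rho}(T)$ of [AB].

Two numbers are attached to $A$. The first, $q_*\in(2,\infty]$, is the supremum of the $a$ for which $\sqrt t\,\nabla e^{-tL^*}$ is uniformly bounded on $L^a$. The second is a De Giorgi–Nash exponent $\eta\in(0,1)$, for which the heat kernel $\Gamma_t$ of $L$ satisfies
$$\int|\Gamma_t(x,y)-\Gamma_t(x,y')|\,dx\lesssim(|y-y'|/\sqrt t)^\eta. \tag{2}$$

### 1.2 Previous results

For rough $A$, the best result I know is the main theorem of Auscher and Bechtel.

**Theorem [AB].** *Let $p_c<p<p_+$, $s_p<1$, $s_p\le q_*/p'$ and $u_0\in B_{p,p}$. Then (1) has a weak solution that is unique and maximal in each class*
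$$u\in Z^{r,\nu},\quad \sqrt t\,\nabla u\in Z^{p,2},\qquad\text{where } p_-<r<p_+,\ r\ge p,\ \nu>p_- .$$

For $L=-\Delta$ and power nonlinearities, the following is known.

* Small data in $B_{p,q}$ with $p<p_+$ give global solutions [KY, MYZ]. Diebou and Phuc [DP] recently proved this in a larger, capacitary space that contains $B_{p_+,m}$.
* For $\phi(u)=u^m$ with $m$ an integer, data that are small in $B_{p_+,q}$, $q>m$, can blow up [BCo]. Norm inflation for the cubic equation at regularity $-2/3$ is proved in [COW].
* Brezis and Cazenave [BCa] proved uniqueness in $C([0,T];L^{p_c})$ for solutions that are bounded at positive times, and without that restriction if $p_c>m$. If $p_c=m$, uniqueness fails among solutions for which $\phi(u)$ is merely integrable [Te].
* For the focusing sign, nonzero solutions with zero datum exist in supercritical Lebesgue spaces [HW], and in $L^1$ when $\rho=2/n$ [To].

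### 1.3 New results

Call $p\in(p_c,p_+]$ *admissible* if
$$s_p<\min\{1,\ \eta+(1-\eta)q_*/p'\}. \tag{3}$$
Every $p$ allowed in [AB] is admissible, and the inclusion can be strict. For instance, if $q_*<n$, the range of $s_p$ in [AB] shrinks to zero as $\rho\downarrow2/n$, whereas (3) holds whenever $s_p\le\eta$.

If $\rho\ge1$, every $p\in(p_c,p_+)$ is admissible. Indeed $s_p<2/m\le1$, which suffices for $p\ge2$. If $p_c<2$, the inequality $s_p\le2/p'$ holds at $p=p_c$ and at $p=2$. It is affine in $1/p$, so it holds in between. If $\rho>1$, then $p_+$ is admissible too.

**Theorem A (unconditional well-posedness).** *Let $X$ be one of the following spaces.*

*(I) $X=B_{p,q}$ with $p_c<p<p_+$ and $1\le q\le\infty$, provided that*
$$\sup_{t>0}\|e^{-tL}f\|_X\lesssim\|f\|_X\qquad(f\in Y). \tag{L}$$
*Condition (L) holds if $p$ is admissible or $A$ is constant.*

*(II) $X=B_{p_+,q}+L^{p_c}$ with $1\le q\le m$, provided that $\rho>1$ or $A$ is constant. If $q\ge p_c$, then $X=B_{p_+,q}$.*

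*For every $u_0\in X$ there are $T^*\in(0,\infty]$ and a weak solution $u\in C([0,T^*);X)$ of (1) with the following properties.*

*(a) Every weak solution $v\in C([0,T);X)$ with $v(0)=u_0$ satisfies $T\le T^*$ and $v=u$.*

*(b) $u$ is bounded on $[\delta,T]\times\mathbb R^n$ for $0<\delta<T<T^*$, and $u-e^{-tL}u_0\in C([0,T^*);L^{p_c})$.*

*(c) For some $T>0$, the solution map is Lipschitz from a neighbourhood of $u_0$ into $C([0,T];X)$. If $\|u_0\|_X$ is small, then $T^*=\infty$ and $\sup_t\|u(t)\|_X\lesssim\|u_0\|_X$.*

For $\phi=0$ the last estimate is (L), so this hypothesis cannot be weakened. The next theorem shows that we recover all of the theorem of [AB], with larger uniqueness classes.

**Theorem B.** *Let $p<p_+$ be admissible, let $u_0\in B_{p,p}$, and let $u$ be the solution from Theorem A.*

*(a) $u\in Z^{r,\infty}(T)$ and $\sqrt t\,\nabla u\in Z^{r,2}(T)$ for all $r\in[p,\infty]$ and $T<T^*$.*

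*(b) Let $v\in Z^{r,p_-}(T)$, with $p\le r<p_+$, be a weak solution such that $v(t)\to u_0$ in $\mathcal D'$. If $r$ is not admissible, which requires $\rho<1$, assume also that $\sqrt t\,\nabla v\in Z^{p,2}(T)$. Then $T\le T^*$ and $v=u$.*

Thus the endpoint $\nu=p_-$ is allowed, and for $\rho\ge1$ no gradient condition is needed.

A *regular solution* on $[0,T]$ is a solution of the Duhamel form of (1) that is bounded with values in $Y$.

**Theorem C (non-uniqueness for every datum).** *Let $\phi(u)=\pm|u|^\rho u$, and suppose that $\rho>1$ or $A$ is constant. Let $X=B_{p,q}$, where either $p>p_+$, or $p=p_+$ and $q>m$.*

*For every $u_0\in X$ and $0<T<\infty$, problem (1) has infinitely many weak solutions $u\in C([0,T];X)$. They are bounded away from $t=0$, and satisfy $u\in Z^{p_+,\infty}(T')$ and $\sqrt t\,\nabla u\in Z^{p_+,2}(T')$ for all $T'<T$.*

*More precisely, given any regular solution $u^0$ on $[0,T]$, with any datum, and any $\varepsilon,\delta>0$, one of them satisfies $\|u(t)-u^0(t)\|_Y\le\varepsilon$ for $\delta\le t\le T$.*

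In particular, for $\rho>1$ and every $A$, the uniqueness statement of [AB] becomes false at $p=r=p_+$.

Say that (1) is *unconditionally well-posed* in $X$ if local weak solutions in $C([0,T];X)$ exist, are unique in that class, and depend continuously on the datum.

**Corollary D.** *Let $\phi(u)=\pm|u|^\rho u$, and suppose that $\rho>1$ or $A$ is constant. Then (1) is unconditionally well-posed in $B_{p,q}$ if and only if*
$$p<p_+,\qquad\text{or}\qquad p=p_+\ \text{ and }\ p_c\le q\le m .$$

For $\phi(u)=\pm u^3$ on $\mathbb R^3$ and any $A$, the condition is $p<9$ or $(p,q)=(9,3)$.

To my knowledge, Theorem A(a), Theorem C and Corollary D are new even for the Laplacian. I do not claim that small-data existence for the Laplacian is new, since it is contained in [DP]. When $\rho\le1$ and $A$ is not constant, the case $p\ge p_+$ and the exact range of (L) are left open.

### 1.4 Methods

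The main step for uniqueness is an $\varepsilon$-regularity theorem that only requires *signed* averages of $u$ to be small (Section 3). Its proof combines De Giorgi–Nash estimates with Hedberg's optimisation trick [He]. We then use a fixed point in the style of Weissler [We] and the restarting argument of Brezis [Br, BCa].

Theorem C rests on a cascade from high to low frequencies. This mechanism was developed for the Navier–Stokes equations by Coiculescu and Palasek [CP] and by Cheskidov, Dai and Palasek [CDP]. See [CLY] for uniqueness and non-uniqueness of smooth Navier–Stokes solutions in $\dot B^{-1}_{\infty,q}$. Spreading a perturbation over many frequencies goes back to [BP] and is used in [BCo]. Plane waves are not adapted to rough $A$, so our building blocks are made from Gaussian bounds instead.

## 2. Linear preliminaries

Put $|(t,x)|=\max(|t|^{1/2},|x|)$, and let $Q(z,\lambda)$ denote the balls of this metric. Write
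$$DF(t)=\int_0^te^{-(t-\tau)L}F(\tau)\,d\tau,\qquad \|u\|_{K_{a,q}(T)}=\big\|t^{s_a/2}\|u(t)\|_a\big\|_{L^q((0,T),dt/t)},$$
and $K_a=K_{a,\infty}$. We use the following classical facts [Ar, AT, Au, LSU].

**(F1)** We have
$$ct^{-n/2}e^{-C|x-y|^2/t}\le\Gamma_t(x,y)\le Ct^{-n/2}e^{-c|x-y|^2/t}.$$
The same upper bound holds for $t|\partial_t\Gamma_t|$, and $\Gamma_t$ has integral $1$ in each variable. Hence $e^{-tL}$ is a contraction semigroup on $L^a$, strongly continuous if $a<\infty$. For $1\le a\le b\le\infty$,
$$\|Le^{-tL}\|_{a\to a}\lesssim t^{-1},\qquad \|e^{-tL}\|_{a\to b}\lesssim t^{(s_a-s_b)/2}.$$

**(F2)** By (F1) and Caccioppoli's inequality on annuli,
$$\int|\nabla_x\Gamma_t(x,y)|\,(1+|x-y|/\sqrt t)^{n+1}dx\lesssim t^{-1/2}.$$
Also, $\sqrt t\,\nabla e^{-tL^*}$ is uniformly bounded on $L^a$ for $1\le a<q_*$.

**(F3)** There is $\gamma>0$ with the following property. Let $\partial_th+Lh=Vh+F$ weakly in $Q=Q(z,2\lambda)$, with $|V|\le V_0\lambda^{-2}$, and put $Q'=Q(z,3\lambda/2)$. Then
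$$\sup_{Q'}|h|+\lambda^\gamma[h]_{C^\gamma(Q')}+\lambda\langle|\nabla h|^2\rangle_{Q'}^{1/2}\lesssim_{V_0}\langle|h|\rangle_Q+\lambda^2\|F\|_{L^\infty(Q)} .$$
If $V=F=0$, the parabolic Poincaré inequality also gives $\operatorname{osc}_{Q'}h\lesssim\lambda\langle|\nabla h|^2\rangle_Q^{1/2}$.

**(F4)** If $F\in L^{2_*}(\mathbb R^{1+n})$ has compact support, then $w=\int_{-\infty}^te^{-(t-\tau)L}F(\tau)\,d\tau$ solves $\partial_tw+Lw=F$, with $w,\nabla w\in L^2_{\rm loc}$. A bounded function on a strip is a weak solution with bounded right-hand side if and only if it has a representative that satisfies Duhamel's formula between any two interior times.

Let $\Delta_j$ be the Littlewood–Paley projections. Fix $\psi\in C_c^\infty(B(0,1))$ with $\psi\ge0$ and $\int\psi=1$, and write $\psi_\lambda=\lambda^{-n}\psi(\cdot/\lambda)$. Bernstein's inequality shows that $B_{p,q}$ increases with $p$ and $q$. It also gives, for all $\lambda>0$,
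$$\|f\|_{B_{p,1}}\lesssim\lambda^{s_b}\|f\|_b+\lambda^{s_p}\|f\|_p\qquad(1\le b<p_c), \tag{4}$$
$$\lambda^{s_a}\|\psi_\lambda*f\|_a\lesssim\|f\|_{B_{p,q}}\qquad(p\le a\le\infty). \tag{5}$$

We have $L^{p_c}\subset B_{p,q}$ if and only if $q\ge p_c$. Sufficiency is Jawerth's embedding [Ja]. For necessity, add $J$ widely separated, $L^{p_c}$-normalised dilates of a Schwartz function with spectrum in an annulus. The two norms of the sum are comparable to $J^{1/p_c}$ and $J^{1/q}$.

Let $X=B_{p,q}$ or $X=B_{p,q}+L^{p_c}$. Take $\chi\in\mathcal S$ with compact spectrum and $\chi(0)=1$. For $f\in X$, the Schwartz functions
$$\chi(\cdot/R)\sum_{|j|\le k}\Delta_jf \tag{6}$$
converge to $f$ in $X$ as $R\to\infty$ and then $k\to\infty$. They are uniformly bounded if $f\in L^\infty$. By density and (5), which also holds with the $L^{p_c}$ norm on the right,
$$\lambda^{2/\rho}\|\psi_\lambda*f\|_\infty\to0\quad(\lambda\to0),\qquad\text{uniformly on compact subsets of }X. \tag{7}$$

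Put $\sigma_0=2$ if $A$ is constant, and $\sigma_0=1$ otherwise.

**Lemma 1.** *Let $f\in Y$, $p_c<p<\infty$ and $s=s_p$.*

*(a) If $s<\sigma_0$, then $\sup_{t\ge0}\|e^{-tL}f\|_{B_{p,q}}\lesssim\|e^{-tL}f\|_{K_{p,q}(\infty)}$.*

*(b) If $p$ is admissible or $A$ is constant, there is $\sigma>s$ such that, for all $g\in L^p$,*
$$\|e^{-tL}\Delta_jg\|_p\lesssim\min\{1,(2^j\sqrt t)^{-\sigma}\}\|\Delta_jg\|_p. \tag{8}$$
*Moreover $\|e^{-tL}f\|_{K_{p,q}(\infty)}\lesssim\|f\|_{B_{p,q}}$.*

*(c) If (L) holds for $B_{p,q}$, then $\|e^{-tL}f\|_{K_p(\infty)}\lesssim\|f\|_{B_{p,q}}$.*

*Proof.* (a) For $2^j\sqrt t\le1$ we have
$$\|\Delta_jLe^{-tL}\|_{p\to p}\lesssim t^{-1}(2^j\sqrt t)^{\sigma_0}.$$
For constant $A$ this is Bernstein's inequality. In general, move the divergence in $L$ onto the kernel of $\Delta_j$. By (F2), the resulting kernel is bounded by $Ct^{-1/2}2^{j(n+1)}(1+2^j|x-y|)^{-n-1}$, which gives the bound.

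Now write $f=e^{-4^{-j}L}f+\int_0^{4^{-j}}Le^{-tL}f\,dt$. Since $\|e^{-tL}f\|_p$ is nonincreasing,
$$2^{-js}\|\Delta_jf\|_p\lesssim\int_0^{4^{-j}}(2^j\sqrt t)^{\sigma_0-s}\,t^{s/2}\|e^{-tL/2}f\|_p\,\frac{dt}t .$$
Schur's test gives $\|f\|_{B_{p,q}}\lesssim\|e^{-tL}f\|_{K_{p,q}(\infty)}$. Replacing $f$ by $e^{-\tau L}f$ does not increase the right side.

(b) The case of constant $A$ is standard. In general, let $\tilde\Delta_j$ be a fattened projection. Its kernel has mean zero, so (2) gives
$$\|e^{-tL}\tilde\Delta_j\|_{1\to1}\lesssim(2^j\sqrt t)^{-\eta}.$$
Its kernel is also the divergence of a field with $L^1$ norm $C2^{-j}$. So (F2) and duality give
$$\|e^{-tL}\tilde\Delta_j\|_{a\to a}\lesssim(2^j\sqrt t)^{-1}\qquad(a'<q_*).$$
If $p'<q_*$, take $\sigma=1$. Otherwise interpolation gives (8) with $\sigma=\eta+(1-\eta)a'/p'$, and $\sigma>s$ when $a'$ is close to $q_*$. The last assertion follows by summing (8) over $j$ and using Schur's test.

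(c) The number $N=\|e^{-tL}f\|_{K_p(\infty)}$ is finite by (F1). For small $\delta$, the Hölder estimate in (F3) and Minkowski's inequality give
$$\|e^{-tL}f-\psi_{\delta\sqrt t}*e^{-tL}f\|_p\lesssim\delta^\gamma\|e^{-tL/2}f\|_p .$$
With (5) and (L), we get $N\le C\delta^\gamma N+C\delta^{-s}\|f\|_{B_{p,q}}$. Choose $\delta$ small. ∎

Parts (a) and (b) give (L) in the cases stated in (I), and also for $B_{p_+,q}$ in case (II). So $e^{-tL}$ extends to a bounded, strongly continuous semigroup on each space $X$ of Theorem A. The approximants (6) show that the extension agrees with integration against $\Gamma_t$ on $X\cap L^{p_c}$ and on $X\cap L^\infty$.

## 3. Regularity from small signed averages

Fix $\theta\in C_c^\infty(-1,1)$ with $\theta\ge0$ and $\int\theta=1$. Put $\Psi_\lambda(t,x)=\lambda^{-2}\theta(t/\lambda^2)\psi_\lambda(x)$.

**Proposition 2.** *There are $\varepsilon_0,C>0$ with the following property. Let $u$ be a weak solution of $\partial_tu+Lu=\phi(u)$ near the closure of $Q_0=Q(z_0,R)$. Suppose that $0<\varepsilon\le\varepsilon_0$ and*
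$$|\Psi_\lambda*u(z)|\le\varepsilon\lambda^{-2/\rho}\qquad\text{whenever }Q(z,\lambda)\subset Q_0. \tag{9}$$
*Then $u$ is continuous in $Q_0$, and $|u(z_0)|\le C\varepsilon R^{-2/\rho}$.*

*Proof.* **Step 1: a pointwise inequality.** Put $f=|\phi(u)|$ and $d(z)=\operatorname{dist}(z,Q_0^c)$. Fix a Lebesgue point $z\in Q_0$ of $u$, write $d=d(z)$, and set
$$N=\sup_{\lambda\le d/2}\langle f\rangle_{Q(z,\lambda)},\qquad U(\lambda)=\langle|u|\rangle_{Q(z,\lambda)},\qquad\Theta(\lambda)=\varepsilon\lambda^{-2/\rho}+\lambda^2N .$$
The number $N$ is finite for almost every $z$.

Let $\lambda\le d/4$. Let $w$ be the potential from (F4) of $\phi(u)\mathbf 1_{Q(z,2\lambda)}$. Then $h=u-w$ solves the homogeneous equation in $Q(z,2\lambda)$.

By (F1), the kernel of the potential is at most $C|z''-z'|^{-n}$. The mean of this function over $z''\in Q(z,\mu)$ is at most $C|z-z'|^{-n}$, for every $\mu>0$. Summing over dyadic shells, we get
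$$\langle|w|\rangle_{Q(z,\mu)}\lesssim\int_{Q(z,2\lambda)}\frac{f(z')}{|z-z'|^n}\,dz'\lesssim\lambda^2N\qquad(\mu>0). \tag{10}$$
In particular $\langle|h|\rangle_{Q(z,2\lambda)}\lesssim U(2\lambda)+\lambda^2N$. Apply (F3) to $h$ and let $\mu\to0$ in (10). This gives
$$|u(z)|\lesssim U(2\lambda)+\lambda^2N. \tag{11}$$

For $\delta\le1/2$, decompose on $Q(z,\lambda)$
$$h=(h-\Psi_{\delta\lambda}*h)+\Psi_{\delta\lambda}*u-\Psi_{\delta\lambda}*w .$$
Estimate the three terms by (F3), (9) and (10), respectively. Adding $w$ back gives $U(\lambda)\le C\delta^\gamma U(2\lambda)+C_\delta\Theta(\lambda)$. Fix $\delta$ so that $C\delta^\gamma\le1/8$. Since $\Theta(2\lambda)\le4\Theta(\lambda)$, iteration up to a radius in $(d/4,d/2]$ yields
$$U(\lambda)\lesssim d^{-n-2}\|u\|_{L^1(Q_0)}+\Theta(\lambda)\qquad(\lambda\le d/2).$$
Insert this in (11) and choose $\lambda=\min\{d/4,(\varepsilon/N)^{\rho/(2m)}\}$. We obtain
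$$|u(z)|\lesssim d^{-n-2}\|u\|_{L^1(Q_0)}+\varepsilon d^{-2/\rho}+\varepsilon^{\rho/m}N^{1/m}. \tag{12}$$

**Step 2: local boundedness.** Let $M$ be the parabolic maximal operator, and put $g=d^{m(n+2)}f\mathbf 1_{Q_0}\in L^{2_*}$. We have $f\le C_\phi|u|^m$ and $2/\rho<n+2$. Also $d(z')\ge d(z)/2$ on $Q(z,d(z)/2)$. So (12) gives
$$g\le H+C_1\varepsilon^\rho Mg\quad\text{a.e.}$$
Here the finite constant $H$ depends on $u$ and $R$, but $C_1$ does not.

Put $g_1=(g-2H)_+$, so that $Mg\le2H+Mg_1$. If $C_1\varepsilon_0^\rho\le1/2$, it follows that $g_1\le C_1\varepsilon^\rho Mg_1$. As $M$ is bounded on $L^{2_*}$, this forces $g_1=0$ when $\varepsilon_0$ is small. Thus $\phi(u)$ is locally bounded in $Q_0$, and $u$ is continuous there by (F3).

**Step 3: the estimate.** Let $d_1$ be the distance to the complement of $Q(z_0,R/2)$. Let $z$ maximise $d_1^{2/\rho}|u|$. We may assume that the maximum is positive. Put $\mu=|u(z)|$ and $\lambda=\min\{d_1(z)/4,\mu^{-\rho/2}\}$.

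On $Q(z,2\lambda)$ we have $|u|\le2^{2/\rho}\mu$, and hence $\lambda^2|\phi(u)|\lesssim\mu$. By (F3),
$$|u(z)-\Psi_{\delta\lambda}*u(z)|\le C\delta^\gamma\mu\le\mu/2$$
for a fixed small $\delta$. So (9) gives $\mu\le C_2\varepsilon\lambda^{-2/\rho}$. If $C_2\varepsilon_0<1$, this excludes $\lambda=\mu^{-\rho/2}$. Therefore $\lambda=d_1(z)/4$, and
$$(R/2)^{2/\rho}|u(z_0)|\le d_1(z)^{2/\rho}\mu\lesssim\varepsilon. \qquad\blacksquare$$

**Corollary 3.** *Let $v$ be a weak solution on $(0,T)\times\mathbb R^n$. Suppose that $v\in C([0,T);B_{p,q}+L^{p_c})$ for some $p,q$, or that $v\in Z^{r,p_-}(T)$ for some $r<\infty$. Then $v\in K_\infty(T')$ for every $T'<T$, and $\|v\|_{K_\infty(t)}\to0$ as $t\to0$.*

*Proof.* Consider the cylinders $Q_0=Q((t_0,x_0),R)$ with $t_0\le T'$ and $R\le\sqrt{t_0}/2$. We claim that (9) holds on all of them with a constant $\varepsilon(R)$ that tends to $0$ as $R\to0$.

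In the first case this follows from (7). In the second, Hölder's inequality bounds the best constant in (9) by $C\|v\|_{L^{p_-}(Q_0)}$. Each $Q_0$ meets a bounded number of boxes $W$, and $\|v\|_{L^{p_-}(W)}\approx[v]_{W,p_-}$. These numbers form an $\ell^r$ sequence, so only finitely many exceed a given threshold. On those finitely many boxes, use absolute continuity of the integral. This proves the claim.

Now apply Proposition 2 with $R=\min\{R_0,\sqrt{t_0}/2\}$, for a small fixed $R_0$. ∎

## 4. Proof of Theorem A

Fix $r\in(p_c,p_+)$ with $r\ge m$, and with $r\ge p$ in case (I). Put $b=r/m\in[1,p_c)$. On $(0,T)$ define the Banach lattice
$$E_T=K_\infty\cap K_r\ \text{ in case (I)},\qquad E_T=K_\infty\cap\big(K_r+L^m_tL^{p_+}_x\big)\ \text{ in case (II)}.$$
Note that $L^m_tL^{p_+}_x=K_{p_+,m}$. Lemma 1 and (F1) give $\|e^{-tL}f\|_{E_\infty}\lesssim\|f\|_X$. By density of $Y$,
$$\|e^{-tL}f\|_{E_T}\to0\quad(T\to0),\qquad\text{uniformly on compact subsets of }X. \tag{13}$$

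**Lemma 4.** *Let $0\le G\in E_T$ and $|F|\le G^m$. Uniformly in $T\in(0,\infty]$,*
$$\|DF\|_{E_T}+\sup_{t<T}\|DF(t)\|_{X\cap L^{p_c}}\lesssim\|G\|_{E_T}^m,\qquad\|D(G^\rho)\|_{L^\infty}\lesssim\|G\|_{E_T}^\rho .$$
*In case (I), also $\|DF\|_{K_a(T)}\lesssim\|G\|^m_{E_T}$ for $b\le a\le\infty$. If $\|G\|_{E_t}\to0$ as $t\to0$, then $DF\in C([0,T);X\cap L^{p_c})$ and $DF(0)=0$.*

*Proof.* Normalise $\|G\|_{E_T}=1$. Write $G=G_1+G_2$ with $\|G_1\|_{K_r}+\|G_2\|_{L^mL^{p_+}}\le2$, where $G_2=0$ in case (I). Split $F=F_1+F_2$ according to which $|G_i|$ is larger. Then
$$\|F_1(t)\|_b\lesssim t^{-1-s_b/2},\qquad\|F_2\|_{L^1L^{p_c}}\lesssim1,\qquad\|F_i(t)\|_\infty\lesssim t^{-1-1/\rho}.$$
Since $s_b<0$, we get $\|DF_1(t)\|_b\lesssim t^{-s_b/2}$ and $\|DF_2(t)\|_{p_c}\lesssim1$. Next, by (F1),
$$\|DF_i(t)\|_\infty\le\|e^{-tL/2}DF_i(t/2)\|_\infty+\int_{t/2}^t\|F_i(\tau)\|_\infty\,d\tau\lesssim t^{-1/\rho}.$$
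Interpolation bounds $DF_1$ in $K_a$ for $a\ge b$, and $DF_2$ in $K_a$ for $a\ge p_c$. By (4) with $\lambda=\sqrt t$, $DF_1(t)$ is bounded in $X$. So is $DF_2(t)$, because $L^{p_c}\subset X$ in case (II).

For continuity, note that $DF_1\in C([0,T);L^b)$ and $DF_2\in C([0,T);L^{p_c})$. The $L^\infty$ bound and (4) then give continuity in $X\cap L^{p_c}$ for $t>0$. At $t=0$, apply the estimate on shrinking intervals.

Finally, Hölder's inequality in time gives
$$\|D(G^\rho)(t)\|_\infty\lesssim\int_0^{t/2}\Big(t^{-p_c/r}\tau^{-1+p_c/r}+t^{-1/m}\|G_2(\tau)\|_{p_+}^\rho\Big)d\tau+\int_{t/2}^t\frac{d\tau}\tau\lesssim1. \qquad\blacksquare$$

**Existence.** For distinct $u,v\in E_T$, put $R=\|u\|_{E_T}+\|v\|_{E_T}$ and $d=\|u-v\|_{E_T}$. The function $G=(|u|+|v|)/R+|u-v|/d$ has norm at most $2$, and $|\phi(u)-\phi(v)|\lesssim R^\rho d\,G^m$. Hence
$$\|D\phi(u)-D\phi(v)\|_{E_T}+\sup_{t<T}\|D\phi(u)(t)-D\phi(v)(t)\|_X\lesssim R^\rho d. \tag{14}$$
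So there is $\delta_0>0$ with the following property. If $\|e^{-tL}f\|_{E_T}\le\delta_0$, then $u\mapsto e^{-tL}f+D\phi(u)$ is a $\frac12$-contraction of the ball of radius $2\delta_0$ in $E_T$. Denote the fixed point by $S(t)f$.

It satisfies $\|S(\cdot)f\|_{E_{T'}}\le2\|e^{-tL}f\|_{E_{T'}}$ for all $T'\le T$. By Lemma 4 and (13), it belongs to $C([0,T);X)$, and $S(t)f-e^{-tL}f$ is continuous in $L^{p_c}$. By (F4), applied from positive times, it is a weak solution. By (14), it is Lipschitz in $f$ with values in $C([0,T);X)$. For small $f$ we may take $T=\infty$.

If also $f\in L^\infty$, the second estimate of Lemma 4 shows that the Picard iterates satisfy
$$\|u_{k+1}\|_{L^\infty}\le\|f\|_\infty+C\delta_0^\rho\|u_k\|_{L^\infty}.$$
We choose $\delta_0$ so that $C\delta_0^\rho\le1/2$. Then $S(\cdot)f$ is bounded.

**Uniqueness.** Let $v\in C([0,T);X)$ be any weak solution, and let $T'<T$. The set $v([0,T'])$ is compact in $X$. By (13), $S(t)$ is defined on this set for all $t$ in a common interval $[0,T_0)$.

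Let $0<t_0<T'$. By Corollary 3, $v$ is bounded on $[t_0/2,T']\times\mathbb R^n$. By (F4), $v(t_0+\cdot)$ and $S(\cdot)v(t_0)$ are bounded solutions of the same integral equation. Gronwall's lemma gives
$$v(t_0+t)=S(t)v(t_0),\qquad0\le t<\min\{T_0,T'-t_0\}. \tag{15}$$
By continuity of $v$ and of $S(t)$, (15) also holds for $t_0=0$.

Thus two solutions that agree at some time agree for a while afterwards. By continuity, two solutions with the same datum agree on their common interval. Let $u$ be the union of all solutions with datum $u_0$. This proves (a) and (c). Part (b) follows from Corollary 3 and finitely many applications of (15). ∎

## 5. Proof of Theorem B

If $v\in K_\infty(T)$ is a weak solution, then $\phi(v)=Vv$ with $|V|\lesssim1/t$. So (F3) and a covering argument give, for $T'<T$ and $1\le r<\infty$,
$$\|v\|_{Z^{r,\infty}(T')}+\|\sqrt t\,\nabla v\|_{Z^{r,2}(T')}\lesssim\|v\|_{Z^{r,1}(T)}\lesssim\|v\|_{K_{r,r}(T)}. \tag{16}$$
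The second inequality is Jensen's. The constants may depend on $T/T'$ and $\|v\|_{K_\infty(T)}$.

**Part (a).** Keep $r$ and $b$ from Section 4. Put $\alpha(t)=t^{s_p/2}\|u(t)\|_p$, and define $\alpha_0$ in the same way for $e^{-tL}u_0$. By Lemma 1, $\alpha_0\in L^p\cap L^\infty(dt/t)$. By density of $Y$ and Lemma 4,
$$R=\|u\|_{K_p(T)}+\|u\|_{K_\infty(T)}\to0\qquad(T\to0).$$
For $a\in\{b,p\}$ we have $1\le p/a\le m$, so
$$\|\phi(u(t))\|_a\lesssim\|u(t)\|_p^{p/a}\|u(t)\|_\infty^{m-p/a}\lesssim R^\rho t^{-1-s_a/2}\alpha(t).$$
In Duhamel's formula, use $a=b$ on $(0,t/2)$ and $a=p$ on $(t/2,t)$. This gives
$$\alpha(t)\le\alpha_0(t)+CR^\rho\int_0^t(\tau/t)^{|s_b|/2}\alpha(\tau)\,\frac{d\tau}\tau .$$
The integral operator is positive and bounded on $L^\infty$ and on $L^p(dt/t)$. Since $\alpha$ is bounded, iteration shows that $u\in K_{p,p}(T)$ for small $T$.

By (15) and Lemmas 1 and 4, $u$ is bounded in $L^p$ on compact subintervals of $(0,T^*)$. So $u\in K_{p,p}(T)$ for all $T<T^*$. Now apply (16) with exponent $p$. Larger exponents follow from the nesting of the sequence spaces.

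**Part (b).** It suffices to prove the claim on each shorter interval, so we decrease $T$ slightly whenever needed.

By Corollary 3 and (16), $v\in Z^{r,\infty}$ and $\sqrt t\,\nabla v\in Z^{r,2}$. For $4^{k-1}<t<4^k$ we have
$$\big(t^{s_r/2}\|v(t)\|_r\big)^r\lesssim\sum_{W\in\mathcal W_k}[v]_{W,\infty}^r .$$
So $v\in K_r\cap K_\infty$, and its norm on $(0,t)$ tends to $0$ with $t$.

Put $a=r$ if $r$ is admissible, and $a=p$ otherwise. Then $a$ is admissible, $s=s_a<1$, and $\sqrt t\,\nabla v\in Z^{a,2}$. By Lemma 4, with $\max(r,m)$ in place of $r$,
$$w=e^{-tL}u_0+D\phi(v)\in C([0,T);B_{p,p})\cap K_a,\qquad w(0)=u_0 .$$
By Theorem A(a), it suffices to prove that $h=v-w$ vanishes. We know that $h(t)\to0$ in $\mathcal D'$. By (F4), $h(t+\delta)=e^{-tL}h(\delta)$.

Since $[t\phi(v)]_{W,\infty}\lesssim[v]_{W,\infty}^m$ and $am>r$, we have $t\phi(v)\in Z^{a,\infty}$. Apply (F3) to $w$, using $w\in K_a$, and add the bound for $\nabla v$. This gives
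$$\sup_k\sum_{W\in\mathcal W_k}[\sqrt t\,\nabla h]_{W,2}^a<\infty. \tag{17}$$
Let $g_k$ be the step function on $\mathbb R^n$ that equals $\langle|\nabla h|^2\rangle_W^{1/2}$ on the cube of each $W\in\mathcal W_k$. Then (17) says that $\|g_k\|_a\lesssim2^{-k(1+s)}$.

Put $\Phi(x)=(1+|x|)^{-n-1}$. For $\lambda\ge\sqrt t$, the function $\Phi_\lambda$ is essentially constant on cubes of side at most $2\sqrt t$. Hence
$$\Big\|\Phi_\lambda*\int_0^t|\nabla h|\,d\tau\Big\|_a\lesssim\sum_{2^k\le2\sqrt t}4^k\|g_k\|_a\lesssim t^{(1-s)/2}. \tag{18}$$
So $H(t)=\int_0^tA\nabla h\,d\tau$ is locally integrable and tempered. The equation and the zero trace give $h(t)=\operatorname{div}H(t)$.

By (18), $\|\psi_{\sqrt t}*h(t)\|_a\lesssim t^{-s/2}$. For $t<T/2$, (17) and the oscillation estimate in (F3) give $\|h(t)-\psi_{\sqrt t}*h(t)\|_a\lesssim t^{-s/2}$. Thus $\|h(t)\|_a\lesssim t^{-s/2}$. Using (18) again for the low frequencies,
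$$\|\Delta_jh(t)\|_a\lesssim t^{-s/2}\min\{1,2^j\sqrt t\}.$$
Take $\sigma$ from (8) for the exponent $a$, and choose $\sigma'$ with $s<\sigma'<\min(1,\sigma)$. Then
$$\|h(t+\delta)\|_a\lesssim\delta^{-s/2}\sum_j(2^j\sqrt\delta)^{\sigma'}\min\{1,(2^j\sqrt t)^{-\sigma}\}\lesssim\delta^{(\sigma'-s)/2}t^{-\sigma'/2}.$$
Letting $\delta\to0$ with $t+\delta$ fixed gives $h=0$. ∎

## 6. Non-uniqueness

In this section $\phi(u)=\pm|u|^\rho u$. By the usual contraction argument, a regular solution with datum $f\in Y$ exists on $[0,T]$ if $T\|f\|_\infty^\rho$ is small. Regular solutions are weak solutions. They are continuous in $L^a$ for $a<\infty$, and hence in every $B_{p,q}$ by (4).

### 6.1 Building blocks

We construct a rapidly decaying linear wave whose nonlinear self-interaction cancels a prescribed function $g$.

**Lemma 5.** *There are a sequence of scales $\lambda\to0$ and a linear subspace $\mathcal G\subset Y$, dense in $L^1\cap L^a$ for every $a<\infty$, with the following property. For each $g\in\mathcal G$ there are $h_\lambda\in Y$ such that*
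$$w_\lambda=e^{-tL}h_\lambda,\qquad y_\lambda=e^{-tL}g+D\phi(w_\lambda)$$
*satisfy, with constants independent of $g$ and $\lambda$,*
$$\|w_\lambda(t)\|_a\lesssim\big\||g|^{1/m}\big\|_a\,\lambda^{-2/m}(1+t/\lambda^2)^{-1}\qquad(1\le a\le\infty), \tag{19}$$
$$\sup_{t\ge0}\|y_\lambda(t)\|_Y\lesssim\|g\|_Y,\qquad\lim_{\lambda\to0}\ \sup_{t\ge\delta}\|y_\lambda(t)\|_Y=0\quad(\delta>0). \tag{20}$$

*Proof.* For $0<\kappa<1/4$, put
$$P=\kappa^{-n}\sum_{k\in\mathbb Z^n}\mathbf 1_{B(k,\kappa)},\qquad P^\lambda=P(\cdot/\lambda),\qquad T_\lambda(t)=\lambda^{-2/m}\big(e^{-tL}-e^{-(t+\lambda^2)L}\big).$$
By (F1),
$$\|T_\lambda(t)\|_{a\to a}\lesssim\lambda^{-2/m}(1+t/\lambda^2)^{-1}. \tag{21}$$
Set $\zeta_\lambda(t)=T_\lambda(t)P^\lambda$ and $\omega_\lambda=\int_0^\infty|\zeta_\lambda|^\rho\zeta_\lambda\,dt$. By (21), $\|\omega_\lambda\|_\infty\le C_\kappa$.

**Step 1: positivity.** We claim that for small $\kappa$, independent of $\lambda$, the mean of $\omega_\lambda$ over each cell $\lambda(k+[-\frac12,\frac12]^n)$ is at least $1$. Rescaling replaces $A$ by $A(\lambda\,\cdot)$ and preserves the constants in (F1). So we may take $\lambda=1$.

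The mass of $P$ in a unit cell does not depend on $\kappa$. By the upper Gaussian bound, $0\le e^{-tL}P\le C_0$ for $t\ge1$. This gives $\zeta_1\ge-C_0$ for all $t$. For $t\ge2$ it also gives
$$|\zeta_1(t)|=|T_1(t-1)e^{-L}P|\lesssim1/t .$$
Hence the negative part of $\zeta_1$ contributes at least $-C$ to $\omega_1$, with $C$ independent of $\kappa$.

By the lower Gaussian bound, $\zeta_1\ge c\kappa^{-n}-C_0$ on $(0,\kappa^2)\times B(k,\kappa)$. So for small $\kappa$ the mean over a cell is at least
$$c'\kappa^{n+2-nm}-C=c'\kappa^{2-n\rho}-C .$$
As $n\rho>2$, the claim follows.

Fix such a $\kappa$. Along a sequence $\lambda\to0$, the functions $\omega_\lambda$ converge weak-$*$ to some $\omega\in L^\infty$. The claim gives $\omega\ge1$. Put $\mathcal G=\omega\,C_c(\mathbb R^n)$. This space has the required density, since $\omega$ and $1/\omega$ are bounded.

**Step 2: modulation.** Write $g\in\mathcal G$ as $g=-\omega\phi(\beta)$ with $\beta\in C_c$. Then $|\beta|^m\le|g|$. Put $h_\lambda=T_\lambda(0)(\beta P^\lambda)$, so that $w_\lambda(t)=T_\lambda(t)(\beta P^\lambda)$. Now (21) gives (19), and therefore
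$$\|\phi(w_\lambda(t))\|_Y\lesssim\|g\|_Y\,\lambda^{-2}(1+t/\lambda^2)^{-m}. \tag{22}$$
This proves the first bound in (20).

By the Gaussian bound and continuity of translations in $L^m$,
$$\sup_\lambda\|e^{-tL}(\beta P^\lambda)-\beta e^{-tL}P^\lambda\|_m\to0\qquad(t\to0).$$
Substitute $t=\lambda^2\tau$ and use dominated convergence, with the majorant from (21). We find that $w_\lambda-\beta\zeta_\lambda\to0$ in $L^m(\mathbb R_+\times\mathbb R^n)$, and both terms are bounded there. So $G_\lambda=\int_0^\infty\phi(w_\lambda)\,dt$ satisfies
$$G_\lambda-\phi(\beta)\omega_\lambda\to0\quad\text{in }L^1 .$$

For fixed $t>0$, the functions $e^{-tL}(\phi(\beta)(\omega_\lambda-\omega))$ tend to $0$ pointwise. They are dominated by $Ce^{-tL}|\phi(\beta)|\in L^1$. Thus $e^{-tL}(G_\lambda+g)\to0$ in $L^1$. By (F1), the convergence holds in $Y$, uniformly for $t\ge\delta$.

Finally, (F1) gives
$$\|D\phi(w_\lambda)(t)-e^{-tL}G_\lambda\|_Y\lesssim\int_0^\infty\min\{1,\tau/t\}\,\|\phi(w_\lambda(\tau))\|_Y\,d\tau .$$
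By (22), this tends to $0$ uniformly for $t\ge\delta$. This proves (20). ∎

**Lemma 6.** *Let $u$ be a regular solution on $[0,T]$, and let $g\in\mathcal G$. For small $\lambda$ in the sequence, there is a regular solution*
$$u_\lambda=u+w_\lambda+y_\lambda+e_\lambda$$
*on $[0,T]$ with datum $u(0)+h_\lambda+g$. Here $e_\lambda(0)=0$, and $\sup_t\|e_\lambda(t)\|_Y\to0$ as $\lambda\to0$.*

*Proof.* We drop the index $\lambda$. The equation for $e$ is
$$e=D\big[\phi(u+w+y+e)-\phi(u)-\phi(w)\big].$$
Let $F$ be the bracket at $e=0$. Put $v=u+y$, which is bounded in $Y$ uniformly in $\lambda$. Distinguishing $|v|\le|w|$ from $|w|\le|v|$, one finds
$$|\phi(v+w)-\phi(v)-\phi(w)|\lesssim|v||w|^\rho+|v|^\rho|w| .$$
Hence $\|F(t)\|_Y\lesssim\|w(t)\|_Y^\rho+\|w(t)\|_Y+\|y(t)\|_Y$. By (19), $\int_0^T\|w\|_Y^a\,dt\to0$ for $0<a<m$. Together with (20), this shows that $\varrho=\int_0^T\|F\|_Y\,dt\to0$.

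For $\|e(t)\|_Y\le1$, the bracket is Lipschitz in $e(t)\in Y$ with constant $\ell(t)=C(1+\|w(t)\|_\infty^\rho)$. The function $\Lambda(t)=\int_0^t\ell$ is bounded on $[0,T]$, uniformly in $\lambda$. So for small $\lambda$, the right side of the equation is a $\frac12$-contraction of the ball of radius $2\varrho$ for the norm $\sup_t\exp(-2\Lambda(t))\|e(t)\|_Y$. ∎

### 6.2 Changing the datum

Assume the hypotheses of Theorem C. Then $2/m<\sigma_0$. Put $K=K_{p_+,p_+}(T)$.

**Proposition 7.** *Let $u$ be a regular solution on $[0,T]$. Let $g\in\mathcal G$, $\varepsilon>0$ and $0<\delta<T$. There is a regular solution $\tilde u$ on $[0,T]$ such that*
$$\|\tilde u(0)-u(0)-g\|_X\le\varepsilon,\qquad\sup_{0\le t\le T}\|\tilde u(t)-u(t)\|_X\le\|g\|_X+\varepsilon,$$
$$\sup_{\delta\le t\le T}\|\tilde u(t)-u(t)\|_Y+\|\tilde u-u\|_K\le\varepsilon .$$

*Proof.* Constants may depend on $g$ and $T$, but not on $\delta$ or on the integer $J$. Apply Lemma 6 successively $J$ times, each time with $g/J$. This gives a regular solution
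$$\tilde u=u+\sum_{j=1}^J(w_j+y_j+e_j).$$
Start from $\lambda_0=1$ and $\delta_0=\delta$. At step $j$, choose $\lambda_j\le\lambda_{j-1}/2$ so small that
$$\sup_t\|e_j(t)\|_Y\le J^{-2},\qquad\|w_j(t)\|_Y+\|y_j(t)\|_Y\le J^{-2}\quad(t\ge\delta_{j-1}).$$
This is possible by Lemma 6, (19) and (20). The function $y_j$ is continuous in $X$, and $y_j(0)=g/J$. So we can then choose $0<\delta_j<\delta_{j-1}$ with
$$\|y_j(t)-g/J\|_X\le J^{-2}\qquad(t\le\delta_j).$$

*The slow part.* Put $y=\sum_j(y_j+e_j)$, so that $y(0)=g$. For each $t$, at most one index satisfies $\delta_j<t<\delta_{j-1}$. For that index, (20) gives $\|y_j(t)\|_Y\lesssim1/J$. Hence
$$\sup_t\|y(t)\|_X\le\|g\|_X+C/J .$$
Also $\|y(t)\|_Y\le C$ for all $t$, and $\|y(t)\|_Y\le2/J$ for $t\ge\delta$. Therefore $\|y\|_K\lesssim\delta^{1/m}+1/J$.

*The waves.* The sum $w=\sum_jw_j$ is a free evolution, and $\|w(t)\|_Y\le1/J$ for $t\ge\delta$. By (19),
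$$t^{1/m}\|w(t)\|_{p_+}\lesssim J^{-1/m}\sum_{j=1}^Jk(t/\lambda_j^2),\qquad k(\tau)=\frac{\tau^{1/m}}{1+\tau}.$$
The last sum is bounded, because the scales are lacunary. Its $L^1(dt/t)$ norm is $CJ$. Thus
$$\|w\|_{K_{p_+,a}(\infty)}\lesssim J^{1/a-1/m}\qquad(1\le a\le\infty). \tag{23}$$
Since $p_+>m$, we get $\|w\|_K\to0$ as $J\to\infty$.

If $p=p_+$ and $q>m$, Lemma 1(a) and (23) give $\sup_t\|w(t)\|_X\to0$. If $p>p_+$, choose $p_1\in(p_+,p]$ with $s_{p_1}<\sigma_0$. Then $B_{p_1,1}\subset X$, and Lemma 1(a) and (19) give
$$\sup_t\|w(t)\|_X\lesssim\|w\|_{K_{p_1,1}(\infty)}\lesssim J^{-1/m}\sum_j\lambda_j^{s_{p_1}-2/m}\lesssim J^{-1/m}.$$

Decreasing $\delta$ only strengthens the assertion. So we conclude by taking first $\delta$ small and then $J$ large. ∎

### 6.3 Proof of Theorem C

The space $\mathcal G$ is dense in $X$, by (4) and (6). We may assume that $\delta<T$. Put $\varepsilon_k=2^{-k-1}\varepsilon$, and start from the given regular solution $u^0$.

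Given $u^k$, choose $g_k\in\mathcal G$ with $\|u_0-u^k(0)-g_k\|_X\le\varepsilon_k$. Let $u^{k+1}$ be the solution that Proposition 7 provides for $u^k$, $g_k$, $\varepsilon_k$ and $2^{-k}\delta$. Then
$$\|u^{k+1}(0)-u_0\|_X\le2\varepsilon_k,\qquad\|g_{k+1}\|_X\le3\varepsilon_k .$$
It follows that $(u^k)$ is a Cauchy sequence in $C([0,T];X)$ and in $K$. It is also uniformly Cauchy in $Y$ on $[\delta',T]$, for every $\delta'>0$.

The limit $u$ satisfies $u(0)=u_0$, and $\|u(t)-u^0(t)\|_Y\le\varepsilon$ on $[\delta,T]$. It satisfies Duhamel's formula from every positive time, so it is a weak solution by (F4). Corollary 3 and (16), with $r=p_+$, give the $Z$-space bounds.

It remains to see that there are infinitely many such solutions. Take $0\le f\in Y$ with $f\ne0$. For small $c>0$, the regular solution with datum $cf$ takes the value $ce^{-TL}f+O(c^m)$ at time $T$. These values form an infinite set. We have shown that this set lies in the closure in $Y$ of the set of values $u(T)$ of our solutions with datum $u_0$. So the latter set is infinite. ∎

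### 6.4 Proof of Corollary D

Theorem A gives well-posedness in the stated range. Theorem C excludes $p>p_+$, and $p=p_+$ with $q>m$. It remains to treat $X=B_{p_+,q}$ with $q<p_c$.

In this case $L^{p_c}$ does not embed in $X$. So for every $\varepsilon>0$ there is $g\in\mathcal G$ with $\|g\|_{p_c}\le\varepsilon$ and $\|g\|_X>1/\varepsilon$. Let $u$ be the regular solution with datum $-g$. Choose $T\le\varepsilon$ so small that $u$ exists on $[0,T]$ and $\|u(T)\|_X>1/\varepsilon$.

Lemma 6 gives regular solutions $u_\lambda$ with datum $h_\lambda$. By (19) and (20), $u_\lambda(T)\to u(T)$ in $Y$. By Lemma 1(a) and (19),
$$\|h_\lambda\|_X\lesssim\big\||g|^{1/m}\big\|_{p_+}=\|g\|_{p_c}^{1/m}\le\varepsilon^{1/m}.$$
So data of size $O(\varepsilon^{1/m})$ have solutions whose norm exceeds $1/\varepsilon$ by time $\varepsilon$. Uniqueness and continuous dependence at $0$ cannot both hold. ∎
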